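\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,url}
\usepackage[shortlabels]{enumitem}
\usepackage[british]{babel}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Defn}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Rk}[Thm]{Remark}

\newcommand{\Set}{\mathrm{Set}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\C}{\mathcal C}
\newcommand{\coll}{\mathbin{\triangledown}}
\newcommand{\nr}{\mathbin{\|}}

\begin{document}

\title[Monoidal structures on sets]{Monoidal structures on finite sets,
  and a non-symmetric braiding for the category of sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  The category of sets has many monoidal structures besides product and
  disjoint union, and it is an open problem to describe them. We solve
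  this problem for finite sets, assuming only that the tensor square of
  an $n$-element set has at most $2^{n^{O(1)}}$ elements. Such a
  structure is either the cartesian product, or one degenerate example,
  or has tensor $A + (H \times A \times B) + B$ for a finite bijective
  solution $H$ of the pentagon equation. The same trichotomy holds for
  arbitrary sets, with $H$ now possibly infinite, when the tensor has
  finite degree in each variable.

  We then ask whether a braiding on sets has to be a symmetry. Exactly
  four of the structures in our finite classification are braided, and
  all four are symmetric. By contrast, we construct a braided monoidal
  structure on the category of all sets for which every braid group acts
  faithfully on the corresponding tensor power of every non-empty set.
\end{abstract}
\maketitle

\section{Introduction}

The cartesian product is the only \emph{closed} symmetric monoidal
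structure on the category of sets~\cite[Proposition~1.9]{KK}, and results
of this kind are known for many other categories~\cite{FLK,KK}. Without
closedness, much less is understood. The question of which monoidal
structures the category of sets carries was raised in~\cite{MO}, and the
responses to it in the literature have taken the form of examples. This
paper makes two contributions. The first is a classification theorem,
which assumes no preservation of limits or colimits. The second is the
construction of a braided monoidal structure on sets which is not
symmetric. We know of no earlier result of either kind.

Let us first recall the examples. For each set $H$, there is a monoidal
structure whose unit is the empty set and whose tensor is
\begin{equation}\label{eq:star}
  A \star B = A + (H \times A \times B) + B\ ;
\end{equation}
see~\cite{MO,Spivak}. The associativity constraint is not determined by
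this formula. By a construction of Street~\cite{Street}, given in this
form by Garner~\cite[\S4.1]{Garner}, one can be built from any
\emph{tricocycloid} structure on $H$: a bijection
$H \times H \to H \times H$ satisfying a form of the pentagon equation.
Garner uses this to put a symmetric monoidal structure on sets with
$H = (0,1)$. The finite tricocycloids have been determined by Colazzo,
Okni\'nski and Van Antwerpen~\cite{COV} in terms of exact factorisations
of finite groups.

All of this work starts from the formula~\eqref{eq:star}, or from the
pentagon equation which governs it. Our task is to \emph{derive} the
formula. For a general tensor product, an element of $A \otimes B$ may
depend on many elements of $A$ and $B$, as a word, a tree or a subset
does. We show that this cannot happen for finite sets, provided that
\begin{equation}\label{eq:growth}
  |n \otimes n| \leqslant 2^{n^c} \qquad
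  \text{for some constant $c$ and all sufficiently large $n$.}
\end{equation}
This bound holds for every functor built from sums, products, subfunctors
and quotients, together with unnested uses of powersets or function
spaces. Under it, the only monoidal structures on finite sets are the
cartesian product, a degenerate ``collapsed'' product, and those coming
from finite tricocycloids (Theorem~\ref{thm:fin}). Whether some structure
on finite sets violates~\eqref{eq:growth} is a question which we leave
open.

The mechanism is a counting argument. Associativity first
improves~\eqref{eq:growth} to the statement that each function
$n \mapsto |b \otimes n|$ is a polynomial. If one of these is non-linear,
then they all commute with a fixed non-linear polynomial, and so are
essentially determined by their degrees. But tensor powers now grow
doubly exponentially in size and only exponentially in degree, so that
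there are not enough degrees to go round. For arbitrary sets, a simpler
argument gives the same trichotomy for tensor products of finite degree
(Theorem~\ref{thm:set}).

Our second topic is braidings. The familiar braided categories which are
not symmetric have objects with some extra structure, such as a grading or
a group action, which the braiding can use. A bare set has none, and one
might expect every braiding on sets to be a symmetry. Our classification
supports this: precisely four of the finite structures admit a braiding,
and each braiding is symmetric (Theorem~\ref{thm:four}). For infinite
sets, however, the expectation fails as badly as it could. We take $H$
in~\eqref{eq:star} to be a set of \emph{braided shuffles}, that is, ways
of pulling an infinite row of strands apart into two infinite rows without
braiding either row with itself. The resulting braiding satisfies no
relations beyond those of the braid groups (Theorem~\ref{thm:braid}).

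The paper is arranged as follows. Section~\ref{sec:affine} recalls
tricocycloids and classifies the monoidal structures which have degree at
most one in each variable. Section~\ref{sec:class} shows that our
hypotheses force this degree condition, and deduces the classification
theorems. Section~\ref{sec:braid} constructs the braided shuffles and the
braiding on sets, and ends with some remaining questions.

\section{Affine monoidal structures}\label{sec:affine}

Throughout, $\C$ denotes either the category $\Set$ of sets or the
category $\Fin$ of finite sets, and $\C_+$ is its full subcategory of
non-empty sets. We identify a natural number $n$ with an $n$-element set.
Note that every injection in $\C_+$ is split, and so is preserved by every
functor.

The unit $I$ of a monoidal category has a commutative endomorphism monoid,
so that in $\C$ it is either empty or a singleton. In both cases $I$ maps
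to every non-empty $B$, whence $A \cong A \otimes I$ maps to
$A \otimes B$. Thus any tensor product on $\C$ restricts to $\C_+$.

\subsection{Tricocycloids}

We begin with the main source of examples. In the following definition,
$\sigma$ is the map $(r,s) \mapsto (s,r)$.

\begin{Defn}[cf.~\cite{Street}]
  A \emph{tricocycloid} is a set $H$ with a bijection
  $v \colon H \times H \to H \times H$ such that
  \begin{equation}\label{eq:tri}
    (v \times 1)(1 \times \sigma)(v \times 1)
    = (1 \times v)(v \times 1)(1 \times v)\ .
  \end{equation}
  A \emph{braiding} for it is a bijection $\gamma \colon H \to H$ such
  that the equation
  \begin{equation}\label{eq:hex}
    v(\gamma \times 1)v = (1 \times \gamma)v(1 \times \gamma)
  \end{equation}
  holds, and continues to hold with $\gamma^{-1}$ in place of $\gamma$.
\end{Defn}

If we write $v(r,s) = (r \cdot s,\, r \diamond s)$, then the two sides
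of~\eqref{eq:tri} send $(r,s,t)$ respectively to
\begin{gather}
  \bigl((r \cdot s) \cdot t,\ \ (r \cdot s) \diamond t,\ \
  r \diamond s\bigr)\ , \label{eq:left}\\
  \bigl(r \cdot (s \cdot t),\ \
  (r \diamond (s \cdot t)) \cdot (s \diamond t),\ \
  (r \diamond (s \cdot t)) \diamond (s \diamond t)\bigr)\ .
  \label{eq:right}
\end{gather}

We write the elements of the set $A \star B$ of~\eqref{eq:star} as $a$,
$r(a,b)$ and $b$. Any bijection $v$ of $H \times H$ gives a natural
isomorphism $(A \star B) \star C \to A \star (B \star C)$ by
\begin{equation}\label{eq:assoc}
  r(s(a,b),c) \ \mapsto\ (r \cdot s)\bigl(a, (r \diamond s)(b,c)\bigr)\ ,
\end{equation}
with each of $a$, $b$, $c$, $r(a,b)$, $r(a,c)$ and $r(b,c)$ being sent to
the element of the same name. Part (i) of the next result, and the
symmetric case of the construction in (ii), come from~\cite{Street}
and~\cite[\S4.1]{Garner}. We give the proof since we need to account for
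\emph{all} braidings and equivalences.

\begin{Prop}\label{prop:street}
  Let $H \in \C$ and let $v$ be a bijection of $H \times H$.
  \begin{enumerate}[(i)]
  \item The maps~\eqref{eq:assoc} and the evident unit constraints give a
    monoidal structure $\star_H$ on $\C$ with unit $\emptyset$ if and
    only if $(H,v)$ is a tricocycloid.
  \item In this case, braidings on $\star_H$ correspond bijectively to
    braidings $\gamma$ for $(H,v)$, via
    $r(a,b) \mapsto \gamma(r)(b,a)$. The symmetries are those with
    $\gamma^2 = 1$.
  \item The monoidal categories $(\C, \star_H)$ and $(\C, \star_K)$ are
    equivalent if and only if the tricocycloids $H$ and $K$ are
    isomorphic.
  \end{enumerate}
\end{Prop}
\begin{proof}
  An iterated $\star$-product of $A_1, \dots, A_n$ is a coproduct of
  functors $\prod_{i \in J} A_i$ with $J \subseteq n$. These are
  representable functors on $\C^n$, whose representing objects are
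  non-isomorphic for distinct $J$ and have no non-trivial automorphisms.
  So by the Yoneda lemma, a natural isomorphism between two such
  coproducts is given by a bijection, for each $J$, between the sets
  indexing the summands of type $J$.

  For (i), the triangle axiom is immediate, as is the pentagon on
  elements involving at most three variables. On
  $r(s(t(a,b),c),d)$, the two sides of the pentagon give
  $r'(a,s'(b,t'(c,d)))$, with $(r',s',t')$ equal to~\eqref{eq:left}
  and~\eqref{eq:right} respectively.

  For (ii), the first paragraph shows that every natural isomorphism
  $c_{A,B} \colon A \star B \to B \star A$ has the stated form for a
  unique bijection $\gamma$. The hexagon for $c_{A,B \star C}$ is
  automatic on elements involving at most two variables, and on the
  elements $r(s(a,b),c)$ it is~\eqref{eq:hex}. The other hexagon is the
  same condition for the family $c_{B,A}^{-1}$, which corresponds to
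  $\gamma^{-1}$. The claim about symmetries is clear.

  For (iii), a self-equivalence of $\C$ preserves the singleton, and so
  is isomorphic to the identity. A monoidal equivalence therefore amounts
  to a natural isomorphism $A \star_H B \cong A \star_K B$ respecting the
  constraints. By the first paragraph, this is a bijection $H \to K$
  commuting with $v$.
\end{proof}

Besides these structures and the cartesian product, there is one further
elementary example which has to appear in any classification.

\begin{Ex}
  The \emph{collapsed product} is given by
  \begin{equation*}
    A \coll \emptyset = A\ , \qquad \emptyset \coll B = B\ , \qquad
    A \coll B = 1 \quad \text{if $A, B \neq \emptyset$.}
  \end{equation*}
  For $f \colon A \to A'$ and $g \colon B \to B'$, the map $f \coll g$ is
  $f$ if $B'$ is empty, is $g$ if $A'$ is empty, and is otherwise the
  unique map to $1$. An iterated product is a singleton as soon as two of
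  its factors are non-empty. It follows that $\coll$ is a strict monoidal
  structure, and that its only braiding is the identity.
\end{Ex}

\subsection{Functors of finite degree}

Let $F \colon \C_+ \to \C$ be a functor. For non-empty $S \subseteq X$ we
regard $FS$ as a subset of $FX$.

\begin{Defn}
  A non-empty subset $S \subseteq X$ \emph{supports} $z \in FX$ if
  $z \in FS$. For $d \geqslant 1$, we say that $F$ has \emph{degree at
  most $d$} if every element of every $FX$ has a support of size at most
  $d$. A functor $\C_+ \times \C_+ \to \C$ is \emph{affine} if it has
  degree at most $1$ in each variable, and a monoidal structure on $\C$
  is \emph{affine} if the restriction of its tensor to $\C_+$ is so.
\end{Defn}

Suppose that $S$ supports $z$. Then $g(S)$ supports $Fg(z)$ for any
$g \colon X \to Y$, and $Fr(z) = z$ for any $r \colon X \to X$ fixing $S$
pointwise. Taking $r$ to be a retraction onto $S$, we see that $S$ also
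supports $z$ in any subfunctor of $F$ which contains $z$. In particular,
bounds on degree pass to subfunctors.

\begin{Lemma}\label{lem:affine}
  Every affine functor $T \colon \C_+ \times \C_+ \to \C$ has the form
  \begin{equation}\label{eq:four}
    T(A,B) \cong E + (P \times A) + (Q \times B) + (H \times A \times B)
  \end{equation}
  for some $E,P,Q,H \in \C$.
\end{Lemma}
\begin{proof}
  The fibres of $T(A,B) \to T(1,1)$ split $T$ as a coproduct of affine
  functors, so we may assume that $T(1,1)$ is a singleton $\{\ast\}$.
  Viewing elements as maps out of $1$, we have a natural map
  $q \colon A \times B \to T(A,B)$ with $q(a,b) = T(a,b)(\ast)$. It is
  surjective because $T$ is affine.

  Suppose that $q(a,b) = q(a',b')$ in some $T(A,B)$, with $a \neq a'$.
  Given $x,x' \in X$ and $y \in Y$, choose $f \colon A \to X$ sending
  $a,a'$ to $x,x'$, and let $g \colon B \to Y$ be constant at $y$.
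  Applying $T(f,g)$ gives $q(x,y) = q(x',y)$. So either $q$ always
  ignores its first argument, or its value always determines that
  argument. The same holds for the second argument, and hence $T(A,B)$ is
  one of $1$, $A$, $B$ and $A \times B$.
\end{proof}

The next lemma belongs to the classical theory of set functors;
compare~\cite{Trnkova,Dougherty}.

\begin{Lemma}\label{lem:newton}
  For any $F \colon \Fin_+ \to \Fin$ there are integers $c_k \geqslant 0$
  such that
  \begin{equation*}
    |F(n)| = \sum_{k \geqslant 0} c_k \binom nk
    \qquad \text{for all $n \geqslant 1$,}
  \end{equation*}
  and such that, for $d \geqslant 1$, the functor $F$ has degree at most
  $d$ just when $c_k = 0$ for all $k > d$.
\end{Lemma}
\begin{proof}
  The elements with a singleton support form a subfunctor of degree at
  most $1$. By Lemma~\ref{lem:affine}, applied with a dummy second
  variable, they number $c_0 + c_1 n$ for some $c_0, c_1 \geqslant 0$.

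  Now let $S$ and $T$ both support $z \in FX$. Choose $x \in S$, lying in
  $S \cap T$ if this is non-empty, and let $r \colon X \to X$ fix $S$ and
  send everything else to $x$. Then $z = Fr(z)$ is supported by $r(T)$,
  which is $S \cap T$ if this is non-empty, and $\{x\}$ otherwise. Hence
  an element with no singleton support has a least support. Moreover, if
  $|S| \geqslant 2$, then $S$ is the least support of $z$ just when
  $z \in FS$ and no proper subset of $S$ supports $z$. So for
  $k \geqslant 2$ we may take $c_k$ to be the number of elements of
  $F(k)$ which are supported by no proper subset of $k$.
\end{proof}

\subsection{The affine case}

We now show that the unit axioms remove almost all of the freedom
in~\eqref{eq:four}.

\begin{Prop}\label{prop:affine}
  Every affine monoidal structure on $\C$ is isomorphic to the cartesian
  product, to the collapsed product, or to $\star_H$ for a tricocycloid
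  $H$ in $\C$.
\end{Prop}
\begin{proof}
  Suppose first that the unit is a singleton. Then $1 \otimes 1$ is a
  singleton, and as above we have a natural map
  $q \colon A \times B \to A \otimes B$. The maps
  $A \otimes B \to A \otimes 1 \cong A$ and
  $A \otimes B \to 1 \otimes B \cong B$ provide a retraction for it. So
  $q$ is injective, and $A \otimes B$ is empty if $A$ or $B$ is. In the
  remaining cases $q$ is surjective by affineness, and so it is always
  invertible. As the functors $A$ and $A \times B \times C$ have no
  non-trivial automorphisms, $q$ respects the constraints.

  Suppose now that the unit is empty. We then have natural maps
  \begin{equation*}
    \iota_{A,B} \colon A \cong A \otimes \emptyset \to A \otimes B
    \qquad \text{and} \qquad
    \kappa_{A,B} \colon B \cong \emptyset \otimes B \to A \otimes B\ .
  \end{equation*}
  Coherence, together with naturality of the associativity constraint
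  $\alpha$ with respect to maps out of $\emptyset$, gives
  \begin{align}
    \alpha \circ \iota_{A \otimes B, C} &= 1_A \otimes \iota_{B,C}\ ,
    \label{eq:a}\\
    \alpha \circ (\iota_{A,B} \otimes 1_C) &= 1_A \otimes \kappa_{B,C}\ ,
    \label{eq:b}\\
    \alpha \circ (\kappa_{A,B} \otimes 1_C) &= \kappa_{A, B \otimes C}\ .
    \label{eq:c}
  \end{align}

  On non-empty sets, write the tensor in the form~\eqref{eq:four}. By
  naturality, $\iota$ lands in a single summand $1$, $A$, $B$ or
  $A \times B$. The last two are impossible, since the value of
  $\iota_{1,2}$ is fixed by the transposition of $2$. So either $\iota$
  is constant at an element of $E$, or $\iota(a) = (p_0,a)$ for a fixed
  $p_0 \in P$.

  If $\iota$ is constant, then~\eqref{eq:a} shows that
  $1 \otimes \iota_{1,1}$ is constant. It is also injective, so
  $1 \otimes 1$ has one element. Hence $E$ is a singleton and $P$, $Q$
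  and $H$ are empty. The unit constraints now give a natural isomorphism
  $A \otimes B \cong A \coll B$. It respects associativity: when at least
  two of the three factors are non-empty, the target is a singleton, and
  otherwise we may appeal to coherence. The case of constant $\kappa$ is
  dual.

  We are left with the case where $\iota(a) = (p_0,a)$ and
  $\kappa(b) = (q_0,b)$. Take $A = B = C = 1$. An element
  $z \in E + (P \times A)$ names an element of $A \otimes Y$ for every
  non-empty $Y$, and is preserved by all maps $1_A \otimes g$. So the
  right-hand sides of~\eqref{eq:a} and~\eqref{eq:b} agree on $z$. As
  $\alpha$ is injective, it follows that
  \begin{equation*}
    (p_0, z) = (\iota_{A,B} \otimes 1_C)(z)
    \qquad \text{in $(A \otimes B) \otimes C$.}
  \end{equation*}
  If $z \in E$, then the right-hand side lies in $E$, which is
  impossible; so $E = \emptyset$. If $z = (p,a)$, then the right-hand
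  side is $(p, (p_0,a))$; so $P = \{p_0\}$. Dually, $Q = \{q_0\}$.

  Consider, finally, the natural map $A \star B \to A \otimes B$ given by
  $\iota$ and $\kappa$ on the outer summands, and by
  $r(a,b) \mapsto (a \otimes b)(r)$ for $r \in H \subseteq 1 \otimes 1$.
  We have shown it to be invertible when $A$ and $B$ are non-empty, and
  otherwise it is a unit constraint. Transport $\alpha$ along it.
  By~\eqref{eq:a}--\eqref{eq:c}, the result fixes the name of each
  element involving at most two variables. By the Yoneda argument in the
  proof of Proposition~\ref{prop:street}, it acts on the other elements
  by~\eqref{eq:assoc} for some bijection $v$. By part (i) of that
  proposition, $(H,v)$ is a tricocycloid.
\end{proof}

\section{Classification theorems}\label{sec:class}

In this section, we give conditions under which a monoidal structure must
be affine, first for finite sets and then for arbitrary ones.

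\subsection{Growth and commuting polynomials}

We need a classical fact about commuting polynomials
(cf.~\cite{Jacobsthal}).

\begin{Lemma}\label{lem:commute}
  Let $P$ be a real polynomial of degree $d \geqslant 2$ with positive
  leading coefficient. For each $m \geqslant 1$, at most one real
  polynomial $Q$ of degree $m$ with positive leading coefficient
  satisfies $P \circ Q = Q \circ P$.
\end{Lemma}
\begin{proof}
  The leading coefficients satisfy $pq^d = qp^m$, which determines $q$.
  So if $Q$ and $Q'$ are distinct solutions, then $D = Q - Q'$ has degree
  $e < m$. In the equation $D \circ P = P \circ Q - P \circ Q'$, the
  left-hand side has degree $ed$. The right-hand side is the product of
  $D$ with a polynomial whose leading term is $dpq^{d-1}x^{m(d-1)}$. Thus
  $ed = e + m(d-1)$, and so $e = m$, a contradiction.
\end{proof}

\begin{Prop}\label{prop:growth}
  A monoidal structure on $\Fin$ which satisfies~\eqref{eq:growth} is
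  affine.
\end{Prop}
\begin{proof}
  For positive integers $a$ and $n$, put
  \begin{equation*}
    L_a(n) = |a \otimes n| \qquad \text{and} \qquad
    R_a(n) = |n \otimes a|\ .
  \end{equation*}
  These are positive, and non-decreasing in both $a$ and $n$. Moreover,
  associativity gives
  \begin{equation}\label{eq:LR}
    L_a \circ L_b = L_{|a \otimes b|} \qquad \text{and} \qquad
    L_b \circ R_a = R_a \circ L_b\ .
  \end{equation}

  We first show that each $L_a$ is a polynomial. If not, then by
  Lemma~\ref{lem:newton} there are infinitely many $k \geqslant 2$ such
  that $L_a(n) \geqslant \binom nk$ for all $n$. For such a $k$ and any
  $n \geqslant k^2$, we have
  $L_a(n) \geqslant (n/k)^k \geqslant n^{k/2}$. Fix an integer $j > 2c$,
  and iterate this inequality $j$ times starting from $n = k^2$. If $k$
  is large enough that $k^2 \geqslant |a^{\otimes j}|$ and
  that~\eqref{eq:growth} applies to $k^2$, we obtain
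  \begin{equation*}
    2^{(k/2)^j} \leqslant |a^{\otimes j} \otimes k^2|
    \leqslant |k^2 \otimes k^2| \leqslant 2^{k^{2c}}\ .
  \end{equation*}
  This fails for large $k$. So each $L_a$ is a polynomial, as, dually, is
  each $R_a$. Their leading coefficients are positive, and $\deg L_a$ is
  non-decreasing in $a$.

  Suppose now that $\deg L_{a_0} \geqslant 2$ for some $a_0$. Choose
  $a \geqslant \max(a_0,2)$ so that $L_{a_0}(n) \geqslant n^{3/2}$ for
  all $n \geqslant a$. Write $P = L_a$, write $d \geqslant 2$ for its
  degree, and put $u_j = |a^{\otimes j}|$. Then
  $u_{j+1} = P(u_j) \geqslant u_j^{3/2}$, and so, using~\eqref{eq:LR},
  \begin{equation}\label{eq:rates}
    u_j \geqslant 2^{(3/2)^{j-1}} \qquad \text{while} \qquad
    \deg L_{u_j} = d^j\ .
  \end{equation}
  We also have $R_a(u_j) = u_{j+1} = P(u_j)$ for every $j$. The
  polynomials $R_a$ and $P$ thus agree at infinitely many points, and so
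  are equal. By~\eqref{eq:LR}, every $L_b$ therefore commutes with $P$.

  Let $b, b' \geqslant a$ satisfy $\deg L_b = \deg L_{b'}$. By
  Lemma~\ref{lem:commute} we have $L_b = L_{b'}$, and hence
  \begin{equation*}
    P(b) = R_a(b) = L_b(a) = L_{b'}(a) = R_a(b') = P(b')\ .
  \end{equation*}
  As $P$ takes each value at most $d$ times, each degree is attained by
  $L_b$ for at most $d$ integers $b \geqslant a$. But
  $1 \leqslant \deg L_b \leqslant d^j$ whenever
  $a \leqslant b \leqslant u_j$. So $u_j - a < d^{j+1}$ for all $j$,
  contradicting~\eqref{eq:rates}.

  We conclude that every $L_a$, and dually every $R_a$, has degree at
  most $1$. By Lemma~\ref{lem:newton}, the monoidal structure is affine.
\end{proof}

\subsection{Finite sets}

To make the classification explicit, we need to know the finite
tricocycloids. Given a bijection $v$ of $H \times H$, write
$v\sigma(x,y) = (xy, \theta_x(y))$, so that $xy = y \cdot x$ and
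$\theta_x(y) = y \diamond x$. On putting $(r,s,t) = (z,y,x)$, the equality
of~\eqref{eq:left} and~\eqref{eq:right} becomes
\begin{equation*}
  x(yz) = (xy)z\ , \qquad \theta_x(yz) = \theta_x(y)\,\theta_{xy}(z)\ ,
  \qquad \theta_y = \theta_{\theta_x(y)}\theta_{xy}\ .
\end{equation*}
These are the component equations of the set-theoretic pentagon
equation~\cite{KS,COV}. So $v \mapsto v\sigma$ identifies tricocycloids
with bijective solutions of that equation.

Recall that a \emph{matched pair} consists of groups $K$ and $G$, a left
action $\triangleright$ of $K$ on the set $G$ and a right action
$\triangleleft$ of $G$ on the set $K$, such that
\begin{equation*}
  k \triangleright gh
  = (k \triangleright g)\bigl((k \triangleleft g) \triangleright h\bigr)
  \quad \text{and} \quad
  kl \triangleleft g
  = \bigl(k \triangleleft (l \triangleright g)\bigr)(l \triangleleft g)\ .
\end{equation*}
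Equivalently, it is an exact factorisation of a group into the subgroups
$G$ and $K$.

\begin{Thm}[{\cite[Theorem~1.1 and the discussion following it]{COV}}]
  \label{thm:cov}
  Let $X$ be a non-empty finite set and $(K,G)$ a matched pair of finite
  groups. There is a bijective solution of the pentagon equation on
  $X \times K \times G$ with
  \begin{align*}
    (\xi,k,g)(\eta,l,h) &= (\xi,\ k,\ gh)\ ,\\
    \theta_{(\xi,k,g)}(\eta,l,h) &=
    \bigl(\eta,\ l\,(k \triangleleft g)^{-1},\
    (k \triangleleft g) \triangleright h\bigr)\ .
  \end{align*}
  Every bijective solution on a non-empty finite set is isomorphic to one
  of these, and the isomorphism classes correspond bijectively to pairs
  of a positive integer $|X|$ and an isomorphism class of matched pairs.
\end{Thm}

\begin{Thm}\label{thm:fin}
  Up to monoidal equivalence, the monoidal structures on $\Fin$
  satisfying~\eqref{eq:growth} are the following, without repetition:
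  \begin{enumerate}[(i)]
  \item the cartesian product;
  \item the collapsed product;
  \item the disjoint union;
  \item the structure $\star_H$ with $H = m \times K \times G$, for each
    integer $m \geqslant 1$ and each isomorphism class of matched pairs
    $(K,G)$ of finite groups.
  \end{enumerate}
\end{Thm}
\begin{proof}
  All of these satisfy~\eqref{eq:growth}. The list is complete by
  Propositions~\ref{prop:growth} and~\ref{prop:affine} and
  Theorem~\ref{thm:cov}, the disjoint union being $\star_H$ for
  $H = \emptyset$. Case (i) is the only one with non-empty unit, and (ii)
  is the only other one with $|1 \otimes 1| = 1$. The rest are
  distinguished by Proposition~\ref{prop:street}(iii) and
  Theorem~\ref{thm:cov}.
\end{proof}

In particular, only finitely many of these structures have a given value
of $|1 \otimes 1|$. For instance, if $p$ is prime, then exactly three have
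$|1 \otimes 1| = p + 2$, according to which of $m$, $|K|$ and $|G|$ is
equal to $p$. Asking for a braiding cuts the list down much further.

\begin{Thm}\label{thm:four}
  Up to equivalence, there are exactly four braided monoidal structures
  on $\Fin$ satisfying~\eqref{eq:growth}. Their tensor products are
  \begin{equation*}
    A \times B\ , \qquad A \coll B\ , \qquad A + B
    \qquad \text{and} \qquad A + (A \times B) + B\ ,
  \end{equation*}
  and all four are symmetric.
\end{Thm}
\begin{proof}
  In each of these four cases there is just one natural isomorphism
  $A \otimes B \cong B \otimes A$, and it is a symmetry. By
  Theorem~\ref{thm:fin} and Proposition~\ref{prop:street}(ii), it remains
  to show that a tricocycloid $H = X \times K \times G$ with a braiding
  $\gamma$ is a singleton.

  The first component of~\eqref{eq:hex} reads
  \begin{equation}\label{eq:hexone}
    \gamma(r \cdot s) \cdot (r \diamond s) = r \cdot \gamma(s)\ .
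  \end{equation}
  Let $\pi \colon H \to X \times K$ be the projection. Since
  $r \cdot s = sr$, we have $\pi(r \cdot s) = \pi(s)$.
  So~\eqref{eq:hexone} gives $\pi(\theta_s(r)) = \pi(\gamma(s))$ for all
  $r$ and $s$. By its formula, $\theta_s$ is a bijection; hence $\pi$ is
  constant, and $X$ and $K$ are singletons.

  We now have $H = G$ and $r \diamond s = r$, so that~\eqref{eq:hexone}
  becomes $r\,\gamma(sr) = \gamma(s)\,r$ in the group $G$. Taking $s = 1$
  gives $\gamma(r) = r^{-1}\gamma(1)\,r$. As $\gamma$ takes the value $1$
  somewhere, we must have $\gamma(1) = 1$. The bijection $\gamma$ is then
  constant, and so $G$ is trivial.
\end{proof}

\subsection{Arbitrary sets}

For arbitrary sets, we replace the bound on cardinalities by a hypothesis
on degrees. No uniformity is needed in it.

\begin{Thm}\label{thm:set}
  Let $\otimes$ be a monoidal structure on $\Set$ such that, for each
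  non-empty $A$, the functors $A \otimes (-)$ and $(-) \otimes A$ have
  finite degree. Then $\otimes$ is isomorphic to the cartesian product,
  to the collapsed product, or to $\star_H$ for a tricocycloid $H$ which
  is unique up to isomorphism.
\end{Thm}
\begin{proof}
  By Propositions~\ref{prop:affine} and~\ref{prop:street}(iii), it is
  enough to prove that $\otimes$ is affine. Suppose that
  $F = A \otimes (-)$ does not have degree at most $1$. Choosing an
  element with no singleton support, and a support for it of least size,
  we obtain $k \geqslant 2$ and $z \in F(k)$ supported by no proper
  subset of $k$. For $X \in \Fin_+$, put
  \begin{equation*}
    G(X) = \{\, Fg(z) : g \colon k \to X \,\}\ .
  \end{equation*}
  This defines a functor $G \colon \Fin_+ \to \Fin_+$, and by
  Lemma~\ref{lem:newton}, $|G(n)|$ is a polynomial of degree exactly $k$.
  So $|G^j(n)|$ is a polynomial of degree $k^j$.

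  Now $G^j$ is a subfunctor of the restriction to $\Fin_+$ of
  $F^j \cong A^{\otimes j} \otimes (-)$. This is in turn a subfunctor of
  $W \otimes (-)$, where $W = \sum_{j \geqslant 1} A^{\otimes j}$. If
  $W \otimes (-)$ has degree at most $d$, then so does every $G^j$, and
  Lemma~\ref{lem:newton} gives $k^j \leqslant d$ for all $j$. This is
  impossible. The argument for $(-) \otimes A$ is dual.
\end{proof}

\begin{Rk}\label{rk:trees}
  The hypothesis on degrees cannot be omitted. Garner~\cite[\S6.3]{Garner}
  constructs a symmetric monoidal structure on $\Set$ in which the tensor
  of $A$ and $B$ is a set of finite trees with leaves in $A + B$, and
  these trees may involve arbitrarily many elements of each set.
\end{Rk}

\section{A non-symmetric braiding}\label{sec:braid}

The proof of Theorem~\ref{thm:four} shows that a finite tricocycloid with
a braiding has at most one element. In this final section, we construct an
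infinite one whose braiding is as far as possible from being a symmetry.

\subsection{Braids between linear orders}

If $S$ and $T$ are linearly ordered sets of the same finite size $n$, then
by a \emph{braid} $S \to T$ we mean an element of the braid group $B_n$,
with its initial endpoints labelled in order by $S$ and its final
endpoints by $T$. It has an underlying bijection $S \to T$. These braids
form a braided monoidal groupoid under juxtaposition~\cite{JS}. Deleting
strands from a braid leaves a braid, and we use this operation to pass to
infinite orders.

\begin{Defn}
  Let $S$ and $T$ be linearly ordered sets. A \emph{braid}
  $x \colon S \to T$ comprises a bijection $\bar x \colon S \to T$ and,
  for each finite $U \subseteq S$, a braid $x_U \colon U \to \bar x(U)$
  with underlying bijection $\bar x|_U$. We require that, for
  $V \subseteq U$, the braid $x_V$ is obtained from $x_U$ by deleting the
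  strands which start outside $V$.
\end{Defn}

Braids compose by the rule $(yx)_U = y_{\bar x(U)}\,x_U$, and so form a
groupoid. An order isomorphism gives a \emph{straight} braid, all of whose
components are trivial; we use these to identify canonically isomorphic
orders. The ordinal sum $S \oplus T$ extends to braids by juxtaposition,
and there is a braid $c_{S,T} \colon S \oplus T \to T \oplus S$ whose
component at $U \oplus V$ passes the strands of $U$ over those of $V$.
Both constructions commute with deletion of strands, and so are well
defined. They make our groupoid braided monoidal, because each required
equation can be tested on finite sets of strands.

Given $x \colon S \to T$ and $T' \subseteq T$, we write
$x|T' \colon \bar x^{-1}(T') \to T'$ for the braid formed by the strands
which end in $T'$. Let $\omega$ be the ordered set of natural numbers. The
feature of $\omega$ which we need is that each infinite subset
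$S \subseteq \omega$ admits a \emph{unique} order isomorphism
$e_S \colon \omega \to S$.

\begin{Defn}
  Let $x \colon \omega \to T$ be a braid and let $T' \subseteq T$ be
  infinite. The \emph{normalised restriction} of $x$ to $T'$ is the braid
  \begin{equation*}
    x \nr T' = (x|T') \circ e_{\bar x^{-1}(T')} \colon \omega \to T'\ .
  \end{equation*}
\end{Defn}

For braids $x \colon \omega \to S$ and $y \colon S \to T$, and for
infinite subsets $T' \subseteq T$ and $S'' \subseteq S' \subseteq S$, we
have
\begin{align}
  (yx) \nr T' &= (y|T') \circ \bigl(x \nr \bar y^{-1}(T')\bigr)\ ,
  \label{eq:N1}\\
  (x \nr S') \nr S'' &= x \nr S''\ . \label{eq:N2}
\end{align}
The first holds since deleting strands commutes with composition, and the
second by the uniqueness of the isomorphisms $e_S$.

\subsection{Braided shuffles}

We write $n\omega$ for the ordinal sum of $n$ copies of $\omega$, which we
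call its \emph{blocks}.

\begin{Defn}
  An \emph{$n$-ary braided shuffle} is a braid $\omega \to n\omega$ whose
  normalised restriction to each block is the identity braid of $\omega$.
  We write $H_n$ for the set of these, and put $H = H_2$.
\end{Defn}

\begin{Ex}\label{ex:evenodd}
  Send the even numbers in order to the first block of $2\omega$, and the
  odd numbers in order to the second. For finite $U \subseteq \omega$,
  draw the even strands without crossings in one plane, and the odd
  strands without crossings in a parallel plane behind it. These braids
  are compatible with deletion, and define an element of $H$.
\end{Ex}

For $x \in H_n$, $y \in H_m$ and $1 \leqslant i \leqslant n$, let
$x \circ_i y = (1 \oplus y \oplus 1)\,x$, where $y$ acts on the $i$th
block. The next lemma says that every shuffle splits uniquely in this way
into an outer and an inner part. The underlying idea, that forgetting
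strands gives a splitting, is familiar from the theory of pure braid
groups~\cite{FN}.

\begin{Lemma}\label{lem:split}
  The assignment $(x,y) \mapsto x \circ_i y$ is a bijection
  $H_n \times H_m \to H_{n+m-1}$.
\end{Lemma}
\begin{proof}
  Let $T \cong m\omega$ be the union of blocks $i, \dots, i+m-1$ of
  $(n+m-1)\omega$. Consider arbitrary braids $x \colon \omega \to n\omega$
  and $y \colon \omega \to m\omega$, and put
  $z = (1 \oplus y \oplus 1)\,x$. Write $x_1, \dots, x_n$ for the
  normalised restrictions of $x$ to its blocks. By~\eqref{eq:N1}, the
  normalised restrictions of $z$ to the blocks outside $T$ are the $x_j$
  with $j \neq i$, while
  \begin{equation}\label{eq:inner}
    z \nr T = y\,x_i\ .
  \end{equation}

  If $x$ and $y$ are shuffles, then $z \nr T = y$, and so $z$ is a
  shuffle by~\eqref{eq:N2}. Moreover $z$ determines $y$, and hence also
  $x$, since braids are invertible.

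  Conversely, let $z \in H_{n+m-1}$. Then $y = z \nr T$ lies in $H_m$
  by~\eqref{eq:N2}. Put $x = (1 \oplus y^{-1} \oplus 1)\,z$. We have
  $x_j = 1$ for $j \neq i$, while~\eqref{eq:inner} gives $y = y\,x_i$ and
  so $x_i = 1$. Thus $x \in H_n$ and $z = x \circ_i y$.
\end{proof}

A tricocycloid can be extracted from any non-unital operad whose
composition maps are invertible; see~\cite{DS} and~\cite[\S4.1]{Garner}.
In our case, we take $v \colon H \times H \to H \times H$ to be the
bijection $(\circ_2)^{-1}(\circ_1)$. So
$v(r,s) = (r \cdot s,\, r \diamond s)$ is characterised by the equation
\begin{equation}\label{eq:v}
  (s \oplus 1)\,r = \bigl(1 \oplus (r \diamond s)\bigr)(r \cdot s)
  \qquad \text{in $H_3$.}
\end{equation}
Write $c = c_{\omega,\omega}$. The restrictions of $c$ and $c^{-1}$ to
either block are straight, and so by~\eqref{eq:N1} we have a bijection
$\gamma \colon H \to H$ given by $\gamma(r) = c\,r$.

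\begin{Prop}\label{prop:shuffle}
  The pair $(H,v)$ is a tricocycloid, and $\gamma$ is a braiding for it.
\end{Prop}
\begin{proof}
  Let $r,s,t \in H$. By Lemma~\ref{lem:split}, the shuffle
  $w = (t \oplus 1 \oplus 1)(s \oplus 1)\,r$ is equal to
  $(1 \oplus 1 \oplus t')(1 \oplus s')\,r'$ for a unique
  $(r',s',t') \in H^3$. We compute this triple in two ways. On the one
  hand, applying~\eqref{eq:v} to $(r,s)$ and using functoriality of
  $\oplus$ gives
  \begin{equation*}
    w = \bigl(1 \oplus 1 \oplus (r \diamond s)\bigr)(t \oplus 1)
    (r \cdot s)\ ,
  \end{equation*}
  and applying~\eqref{eq:v} to $(r \cdot s,\, t)$ then shows that the
  triple is~\eqref{eq:left}. On the other hand, applying~\eqref{eq:v} to
  $(s,t)$ and then to $(r,\, s \cdot t)$ gives
  \begin{equation*}
    w = \bigl(1 \oplus (s \diamond t) \oplus 1\bigr)
    \bigl(1 \oplus (r \diamond (s \cdot t))\bigr)
    \bigl(r \cdot (s \cdot t)\bigr)\ ,
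  \end{equation*}
  and applying it to $(r \diamond (s \cdot t),\, s \diamond t)$ then
  shows that the triple is~\eqref{eq:right}. This proves~\eqref{eq:tri}.

  For~\eqref{eq:hex}, consider the braid
  $z = c_{\omega,2\omega}\,(s \oplus 1)\,r$. Since
  $c_{\omega,2\omega} = (1 \oplus c)(c \oplus 1)$, we have
  \begin{equation*}
    z = (1 \oplus c)\bigl(\gamma(s) \oplus 1\bigr)\,r\ ,
  \end{equation*}
  which is the image under $\circ_2$ of
  $(1 \times \gamma)v(1 \times \gamma)(r,s)$. But by~\eqref{eq:v} and
  naturality of $c$, we also have
  \begin{equation*}
    z = c_{\omega,2\omega}\bigl(1 \oplus (r \diamond s)\bigr)(r \cdot s)
    = \bigl((r \diamond s) \oplus 1\bigr)\,\gamma(r \cdot s)\ ,
  \end{equation*}
  which is the image under $\circ_2$ of $v(\gamma \times 1)v(r,s)$. As
  $\circ_2$ is injective, \eqref{eq:hex} follows. The same argument for
  the reverse braiding $c_{T,S}^{-1}$ gives~\eqref{eq:hex} for
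  $\gamma^{-1}$.
\end{proof}

\subsection{The braid group actions}

In a braided monoidal category, the group $B_n$ acts on the $n$th tensor
power of each object. If the braiding is a symmetry, then this action
factors through the symmetric group. We can now compute it for the
structure just constructed.

\begin{Thm}\label{thm:braid}
  The braided shuffles determine a braided monoidal structure $\star_H$
  on $\Set$ for which $B_n$ acts faithfully on $A^{\star n}$, for every
  non-empty set $A$ and every $n \geqslant 1$. In particular, this
  braiding is not a symmetry.
\end{Thm}
\begin{proof}
  The braided monoidal structure is supplied by
  Propositions~\ref{prop:shuffle} and~\ref{prop:street}. Take any
  bracketing of $A_1 \star \dots \star A_n$, viewed as a binary tree. An
  element involving all $n$ variables consists of a tuple in
  $A_1 \times \dots \times A_n$ and a labelling of the internal vertices
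  of the tree by elements of $H$. By Lemma~\ref{lem:split}, composing the
  labels identifies the set of such elements with
  \begin{equation*}
    H_n \times A_1 \times \dots \times A_n\ .
  \end{equation*}
  By~\eqref{eq:assoc} and~\eqref{eq:v}, the associativity constraints
  become identities under these identifications.

  To compute the action of the $i$th generator of $B_n$, we may therefore
  use a bracketing containing $(A_i \star A_{i+1})$. There, a shuffle is
  written as $x \circ_i s$ with $s \in H$. The generator exchanges the
  $i$th and $(i+1)$th entries of the tuple, and replaces the shuffle by
  \begin{equation*}
    x \circ_i \gamma(s) = (1 \oplus c \oplus 1)(x \circ_i s)\ .
  \end{equation*}
  It follows that $\beta \in B_n$ acts on the first factor of
  $H_n \times A^n \subseteq A^{\star n}$ by postcomposition with the
  braid $\hat\beta \colon n\omega \to n\omega$ in which each strand of
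  $\beta$ is replaced by a block of parallel strands.

  Suppose that $\beta$ fixes some element $(z, a_1, \dots, a_n)$. Then
  $\hat\beta z = z$, and so $\hat\beta = 1$. Deleting from $\hat\beta$
  all but one strand of each block recovers $\beta$, whence $\beta = 1$.
  Thus $B_n$ acts freely on $H_n \times A^n$. This set is non-empty by
  Example~\ref{ex:evenodd} and Lemma~\ref{lem:split}, and so the action
  on $A^{\star n}$ is faithful.
\end{proof}

Said differently, the free braided monoidal category on one object admits
a faithful strong braided monoidal functor to $(\Set, \star_H)$ which
sends the generator to a singleton.

\begin{Rk}
  Countable sets are enough for this. Let $H' \subseteq H$ be the least
  subset which contains the shuffle of Example~\ref{ex:evenodd} and is
  closed under $\gamma^{\pm 1}$ and the components of $v^{\pm 1}$. It is
  a countable tricocycloid with a braiding, so that $\star_{H'}$
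  restricts to the category of countable sets. The elements of an $n$th
  $\star_{H'}$-power which involve all $n$ variables form a non-empty
  invariant subset of $H_n \times A^n$. So the braid groups still act
  faithfully.
\end{Rk}

\subsection{Concluding remarks}

We have not decided whether the hypothesis~\eqref{eq:growth} can be
removed from Theorems~\ref{thm:fin} and~\ref{thm:four}. What we have
proved without it is a gap: for any monoidal structure on $\Fin$, either
$|n \otimes n|$ grows at most quadratically and the structure is on the
list of Theorem~\ref{thm:fin}, or else, for every $c$, we have
$|n \otimes n| > 2^{n^c}$ for infinitely many $n$. We know of no structure
of the second kind.

For arbitrary sets, Theorem~\ref{thm:set} reduces the structures of finite
degree to the set-theoretic pentagon equation, and Remark~\ref{rk:trees}
shows that there are others. It would be interesting to find an algebraic
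description of those as well.

\end{document}
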